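# Exact density scaling of the α-relaxation time requires an inverse power law potential

Claude

*Autonomous unpublished manuscript*

Abstract :

The relaxation times τ of many supercooled liquids collapse when plotted against $\Gamma=E(\rho)/T$, but the data do not fix the function $E(\rho)$. We determine when this collapse can be exact. For any number of Brownian particles, and for a class of pair potentials that includes Lennard-Jones mixtures, we prove that τ is a function of Γ in some region of the phase diagram, however small, if and only if the potential is $Ar^{-n}$. Then $E\propto\rho^{n/3}$. A scaling exponent that depends on density must therefore also depend on temperature. For Newtonian rigid molecules with $r^{-n}$ cores and arbitrary smooth many-body forces, a collapse of the translational relaxation function likewise forces $E\propto\rho^{n/3}$. We also compute the high temperature limit of $\tau(\Gamma)$.

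## I-Introduction

A liquid that is cooled or compressed without crystallising slows down by more than twelve decades before it becomes a glass. Experiments suggest that density ρ and temperature $T$ act on this slowing down through a single combination. Dreyfus et al. [1], in line with refs. [2-4], found that several fragile liquids obey

$$\tau=G(\Gamma),\qquad \Gamma=E(\rho)/T. \tag{1}$$

They asked whether such a control parameter exists, what $E$ is, and what $G$ is. A power law, a linear function $\rho/b-1$ and a free-volume form $\rho\rho_0/(\rho_0-\rho)$ fitted their data equally well. For $G$ they proposed

$$\log(\tau/\tau_0)=\Gamma\exp(B\Gamma). \tag{2}$$

A potential $Ar^{-n}$ has long been known to give Eq. (1) with $E=\rho^{n/3}$ [5]. Isomorph theory [6] has since explained approximate scaling for other potentials, with functions $E$ that are not power laws, such as a combination of $\rho^4$ and $\rho^2$ for Lennard-Jones liquids [7]. It has also been justified in high dimension [8]. Only homogeneous potentials have exact isomorphs [9], but this does not decide the status of Eq. (1). An isomorph constrains the Boltzmann weight of every configuration, whereas Eq. (1) constrains one number per state point. Flexible molecules do show lines of nearly invariant dynamics without isomorphs [10].

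Sanz et al. [11] list three possibilities for the exponent $\gamma=(\partial\ln T/\partial\ln\rho)_\tau$: a constant, a function of ρ alone, or a function of both variables. Equation (1) with a general $E$ is the second one. Simulations of the corresponding thermodynamic exponent favour the third [12], and the experimental evidence is disputed [11, 13]. We know of no derivation that decides the matter for τ.

Part II proves, for a broad class of pair potentials, that the second possibility occurs only when it reduces to the first, and that the first requires an inverse power law. The proof continues τ analytically to low density and solves an inverse problem there. That problem is a nonlinear, dynamical counterpart of the inversion of the second virial coefficient [14]. Part III treats the function $G$, Newtonian dynamics and molecules. Part IV states the limits of the results.

## II- Existence of a single control parameter

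### II-1 Model and result

We consider $N\ge2$ particles in a periodic cube of volume $V=L^3$, with $\rho=N/V$ and $\beta=1/T$. The pair potentials are $v_{ij}(r)=\varepsilon_{ij}v(r/s_{ij})$, where $\varepsilon_{ij}$ and $s_{ij}$ take finitely many positive values. The energy $U$ includes all periodic images, and $\Phi=\beta U$. We assume the following.

(a) $v$ is analytic in a sector around the positive axis. There it is $O(|r|^{-n})$ at the origin and $O(|r|^{-p})$ at infinity, with $n>0$ and $p>3$. For small real $r$, $-v'\ge cr^{-n-1}$ with $c>0$.

(b) Either $v>0$ everywhere, or $v$ takes a negative value and $n>3$.

(c) Each of the functions $v'$ and $v-Ar^{-\nu}$ ($A,\nu>0$) either vanishes identically or has no zeros beyond some distance.

Conditions (a) and (b) imply stability, $U\ge-B_0N$ for $L\ge1$ [15]. Condition (c) holds for any expression built from real powers, exponentials and logarithms [16]. The class contains the inverse power laws with $n>3$, the Lennard-Jones, Mie and Yukawa potentials, and the untruncated Kob-Andersen and Wahnström mixtures.

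The particles follow $dx=-\nabla\Phi\,dt+\sqrt2\,dW$ in canonical equilibrium, with averages written $\langle\cdot\rangle$. As in simulations, we use the self-intermediate scattering function with the motion of the centroid $\bar x$ removed:

$$F(t)=\big\langle e^{ik\cdot[\Delta x_1(t)-\Delta\bar x(t)]}\big\rangle,\qquad k=q\rho^{1/3}e .$$

Here $e$ is a unit vector and $0<q<2\pi N^{2/3}$ is fixed. The α-relaxation time τ is the time at which $F=\exp(-1)$, in the usual reduced unit $\rho^{-2/3}$ [6]. A *window* is an open rectangle in the $(\rho,T)$ plane.

**Theorem 1.** *Under (a)-(c), Eq. (1) holds in some window, for some $G$ and some continuous $E>0$, if and only if $v(r)=Ar^{-n}$. In that case $E\propto\rho^{n/3}$. For every other potential, and outside a discrete set of densities, γ is constant on no temperature interval of an isochore.*

The window may lie at any degree of supercooling. Sufficiency is classical, since for a power law Φ is $\beta\rho^{n/3}$ times a fixed function of the reduced coordinates. The rest of Part II proves necessity.

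### II-2 Analytic dependence on density and temperature

Let $\kappa\in\mathbb R^{3N}$ have components $\kappa_j=k(\delta_{1j}-1/N)$. Then $F(t)=\langle e^{-tH}1\rangle$, where $H$ is the self-adjoint operator of the form

$$Q(\psi)=\langle|(\nabla+i\kappa)\psi|^2\rangle. \tag{3}$$

Smooth periodic functions supported away from collisions are a core for $Q$. A zero mode would be proportional to $e^{-i\kappa\cdot x}$, which is not periodic for our range of $q$. Hence $F$ decreases to zero with $F'<0$, and τ is well defined.

We claim that τ is real analytic for all $\rho,\beta>0$. Rescale the box to unit size. Then κ is fixed, and the parameters $\theta=(\beta,L)$ enter only through Φ and the time unit. Multiplication by $\phi=e^{-\Phi/2}$ gives

$$F=\frac{\int\phi\,e^{-tK}\phi}{\int\phi^2},\qquad K=-(\nabla+i\kappa)^2+\tfrac14\nabla\Phi\cdot\nabla\Phi-\tfrac12\Delta\Phi. \tag{4}$$

Let δ be the smallest pair distance. At a real point $\theta_0$,

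$$\Phi\ge c\delta^{-n}-C,\qquad|\nabla\Phi|\ge c\delta^{-n-1}-C. \tag{5}$$

The first bound follows from (a). For the second we use a known cluster argument [17]. Choose $r_0<1/4N$ so small that all forces are repulsive below $r_0$, and link particles closer than $r_0$. Cut the cluster containing the closest pair by the plane bisecting that pair. Now add the normal forces on the part of the cluster lying on one side. Internal forces cancel. The linked pairs that cross the plane all push in the same direction, one of them with strength at least $c\delta^{-n-1}$. All other forces are bounded.

For complex θ near $\theta_0$, Cauchy's estimates show that Φ, ∇Φ and ΔΦ are $O(\delta^{-n})$, $O(\delta^{-n-1})$ and $O(\delta^{-n-2})$. Their changes from $\theta_0$ carry a further factor $|\theta-\theta_0|$. By Eq. (5), φ is therefore bounded and holomorphic in θ. The potential term of $K$ has modulus at most $C\delta^{-2n-2}$ and real part at least $c\delta^{-2n-2}-C$.

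The forms of $K$ are thus closed and sectorial, have a fixed domain, and depend holomorphically on θ. For such a family, $e^{-tK}$ is jointly holomorphic in θ and $t$ near any $t>0$ (ref. [18], Chapters VII and IX). Since $F'<0$, the implicit function theorem proves the claim.

### II-3 Low density limit

#### II-3-1 The two-particle coefficient

For a radial potential $u$ put $\sigma=e^{-u}$. For $\chi=g(r)\cos\vartheta$, with ϑ measured from $e$, define

$$\mathcal A(\chi)=2\int\chi\,\partial_e\sigma-\int\sigma|\nabla\chi|^2=\frac{4\pi}{3}\int_0^\infty\big[2r^2\sigma'g-\sigma(r^2g'^2+2g^2)\big]dr. \tag{6}$$

Let $a[u]$ be the maximum of $\mathcal A$ over functions with $\int\sigma|\nabla\chi|^2<\infty$. Smooth $g$ with compact support in $(0,\infty)$ are dense among these. Maximising $2r^2\sigma'g-2\sigma g^2$ pointwise gives

$$0<a[u]\le\frac{2\pi}{3}\int_0^\infty r^4u'^2e^{-u}dr. \tag{7}$$

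The maximiser satisfies

$$\nabla\cdot[\sigma(e+\nabla\chi)]=0,\qquad a[u]=\int\sigma|\nabla\chi|^2=\int\chi\,\partial_e\sigma. \tag{8}$$

We write $u_j=\beta v_{1j}$, $a_j=a[u_j]=s_{1j}^3\,a[\beta\varepsilon_{1j}v]$ and $\bar a(\beta)=(N-1)^{-1}\sum_{j\ge2}a_j$. By Eq. (7) and dominated convergence, $\bar a\to0$ as $\beta\to0$. In particular $\bar a$ is not constant.

We shall prove that, at each β and uniformly in $N$,

$$\tau=\tau_0\Big[1+\tfrac12\rho\,\bar a(\beta)+o(\rho)\Big],\qquad\tau_0^{-1}=q^2(1-1/N). \tag{9}$$

The analogous correction to the self-diffusion coefficient is well known [19]. We need it for τ, with control of the remainder.

#### II-3-2 Equilibrium averages

For a set $S$ of at most five particles, with mutual reduced energy $\Phi_S$, the joint density of the positions is

$$p_S=V^{-|S|}e^{-\Phi_S}(1+O(\rho)), \tag{10}$$

uniformly in $N$ and locally uniformly in β. We recall the standard argument [15, 20]. Adding one particle multiplies the normalised configuration integral of any subsystem by at least $1-C\rho$. By stability, any set $S$ contains a particle whose energy with the rest of $S$ is at least $-2B_0$. Expand its interaction with the particles outside $S$ in Mayer functions. Induction on the size of the subsystem then gives $V^{|S|}p_S\le\xi^{|S|}$ for all $S$, with $\xi=2e^{2\beta B_0}$, as soon as $e^{C\xi\rho}\le2(1-C\rho)$. Expanding next the interaction of the whole of $S$ with the other particles, and normalising, yields Eq. (10).

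Write $r_j=x_1-x_j$, $\|\psi\|^2=\langle|\psi|^2\rangle$ and $\|s\|_j^2=\int\sigma_j|s|^2$. Let $R=\eta\rho^{-1/3}$ with $\eta<1/2$. For functions $s_j$ supported in the ball of radius $R$, Eq. (10) and the Cauchy-Schwarz inequality give

$$\Big\|\sum_js_j(r_j)\Big\|^2=\big(1+O(\rho+\eta^3)\big)\,V^{-1}\sum_j\|s_j\|_j^2. \tag{11}$$

Given vector fields $b_j$ supported in that ball, define a $3N$-component field $\mathcal B$ by $\mathcal B_1=\sum_jb_j(r_j)$ and $\mathcal B_j=-b_j(r_j)$. Put $D_jb=\sigma_j^{-1}\nabla\cdot(\sigma_jb)$. Integration by parts gives

$$\langle\mathcal B\cdot\nabla\psi\rangle=-\Big\langle\psi\Big[2\sum_jD_jb_j(r_j)-\mathcal Y\Big]\Big\rangle, \tag{12}$$

where $\mathcal Y=\sum_jb_j(r_j)\cdot[\nabla_1\Phi-\nabla_j\Phi-2\nabla u_j(r_j)]$. We have

$$\|\mathcal B\|^2=\big(2+O(\rho+\eta^3)\big)V^{-1}\sum_j\|b_j\|_j^2,\qquad\|\mathcal Y\|^2\le C\rho^2\max_j\|b_j\|_j^2. \tag{13}$$

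The first relation follows from Eq. (11). For the second, $\mathcal Y$ consists of image forces within the pair $(1,j)$, which are $O(L^{-p-1})$, and of terms $y_{jl}$ in which a third particle $l$ acts on $i=1$ or $i=j$. Use

$$\Big|\sum y_{jl}\Big|^2\le\Big(\sum y_{jl}^2/\omega_{jl}\Big)\Big(\sum\omega_{jl}\Big),\qquad\omega_{jl}=\mathbf 1_{|r_j|\le R}\,(1+|x_i-x_l|)^{-p},$$

and average with Eq. (10). The first factor gives $O(\rho^2)\max\|b_j\|_j^2$. In the second, each new particle contributes $O(\rho R^3)$ or $O(\rho)$, and each repeated particle contributes $O(1)$.

#### II-3-3 The memory function

Put $h=e\cdot\nabla_1\Phi$, so that $H1=|\kappa|^2+i|k|h$ and $\langle h\rangle=0$. Projecting on the constants gives, in reduced time, the exact equation

$$F'=-F/\tau_0+M*F,\qquad M\ge0,\qquad\int_0^\infty e^{-\tilde zt}M(t)\,dt=q^2m. \tag{14}$$

Here, with $z=\tilde z\rho^{2/3}$ and $Q_z(\psi)=Q(\psi)+z\|\psi\|^2$,

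$$m=\sup_{\langle\psi\rangle=0}\frac{|\langle h\psi\rangle|^2}{Q_z(\psi)}.$$

We show that for each $\tilde z>0$,

$$m=\frac1{2V}\sum_ja_j+o(\rho). \tag{15}$$

*Lower bound.* Take $\psi=\sum_j\chi_j(r_j)$ minus its mean, with $\chi_j$ smooth and compactly supported. Then

$$\langle h\psi\rangle=\langle e\cdot\nabla_1\psi\rangle=-V^{-1}\sum_j\int\chi_j\partial_e\sigma_j+O(\rho^2),\qquad Q_z(\psi)=2V^{-1}\sum_j\int\sigma_j|\nabla\chi_j|^2+o(\rho).$$

Letting the $\chi_j$ approach the maximisers and using Eq. (8) gives the bound.

*Upper bound.* Let $\chi_j$ be the maximisers. Let ζ equal 1 for $r\le R/2$ and 0 for $r\ge R$, with $|\nabla\zeta|\le C/R$, and take $b_j=\frac12\zeta\nabla\chi_j$. By Eq. (8), $2D_jb_j=\zeta\partial_eu_j+\nabla\zeta\cdot\nabla\chi_j$. Equation (12) becomes

$$\langle h\psi\rangle=-\langle\mathcal B\cdot(\nabla+i\kappa)\psi\rangle+i\langle\psi\,\kappa\cdot\mathcal B\rangle+\langle h'\psi\rangle. \tag{16}$$

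The remainder $h'$ has three parts.

- The part $\mathcal Y$ has squared norm $O(\rho^2)$.
- The forces removed by the cutoff, including images, have squared norm $O(\rho R^{1-2p}+\rho^2R^{4-2p})$.
- The part $-\sum\nabla\zeta\cdot\nabla\chi_j$ has squared norm at most $C\rho R^{-2}\max_j\int_{r>R/2}\sigma_j|\nabla\chi_j|^2$.

At fixed η each of these is $o(\rho^{5/3})$. Since $\|\psi\|^2\le Q_z/z$, the last term of Eq. (16) is $o(\rho^{1/2})Q_z^{1/2}$.

In the middle term, $\kappa\cdot\mathcal B=|k|\sum_je\cdot b_j(r_j)$. The functions $D_jc$, with $c$ smooth and compactly supported away from the origin, are dense in $L^2(\sigma_j)$. Indeed, a function orthogonal to all of them is constant, hence zero. Given $\epsilon>0$, choose $c_j$ with $\|\frac12\partial_e\chi_j-2D_jc_j\|_j\le\epsilon$.

By Eq. (11), the differences $e\cdot b_j-2D_jc_j$ contribute at most $C\epsilon\rho^{1/2}Q_z^{1/2}$ for small ρ. The terms $2D_jc_j$ contribute at most $C_\epsilon|k|\rho^{1/2}Q_z^{1/2}$, by Eqs. (12) and (13) and the inequality $\|\nabla\psi\|\le CQ_z^{1/2}$. As $|k|\to0$, the middle term is also $o(\rho^{1/2})Q_z^{1/2}$.

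The first term is at most $\|\mathcal B\|Q_z^{1/2}$, and $\|\mathcal B\|^2\le(1+O(\rho+\eta^3))\sum_ja_j/2V$. Letting $\rho\to0$ and then $\eta\to0$ proves Eq. (15).

The leading term of Eq. (15) does not depend on $\tilde z$. By the continuity theorem for Laplace transforms, the positive measure $M(t)dt/\rho$ concentrates at $t=0$, with mass $\bar a/2\tau_0$. Write Eq. (14) as $F=F_0+F_0*M*F$, with $F_0=e^{-t/\tau_0}$. Iterating once gives, uniformly on bounded time intervals,

$$F(t)=e^{-t/\tau_0}\Big(1+\frac{\rho\,\bar a\,t}{2\tau_0}\Big)+o(\rho).$$

This proves Eq. (9). The cruder bound $m\le\|h\|^2/z=O(\rho^{1/3})$ also shows that $\tau\to\tau_0$ uniformly on compact sets of β.

### II-4 Consequence of a scaling

Put $X=\ln\rho$ and $Y=\ln\beta$, so that $\gamma=\tau_X/\tau_Y$, and suppose that Eq. (1) holds in a window. By Eq. (9), $\tau_Y$ is not identically zero, so it is nonzero at some point of the window. Reading $G$ on the isochore through that point shows that $G$ is locally analytic and invertible. Hence $E$ is locally analytic and $\gamma=d\ln E/dX$. It follows that

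$$\tau_{XY}\tau_Y-\tau_X\tau_{YY}=0 \tag{17}$$

near that point. By Section II-2, Eq. (17) then holds everywhere.

We now show that Eq. (17) implies

$$\bar a(\beta)=c\,\beta^\mu \tag{18}$$

for some constants $c$ and μ. Take a strip $|Y|<Y_1$, $X<X_1$, with $Y_1$ large and $X_1$ so negative that τ is not constant on any of its isochores. In the strip, Eq. (17) gives $\tau_X=\gamma(X)\tau_Y$ with $\gamma(X)$ analytic. Thus τ is constant along the curves $dY/dX=-\gamma(X)$, which are translates of each other in the $Y$ direction.

Fix $0<d<Y_1$. Follow the curve through $(X,0)$ towards lower densities. On it $\tau-\tau_0$ is a positive constant, while $\tau\to\tau_0$ uniformly for $|Y|\le d$. The curve must therefore reach a point $(X',\pm d)$ with $X'<X$. Translating it gives

$$\tau(X,s)=\tau(X',s\pm d),\qquad|s|<Y_1-d.$$

Insert Eq. (9), divide by the same relation at $s=0$, and let $X\to-\infty$ along a sequence on which the sign is fixed. Regarding $\bar a$ as a function of $Y$, we obtain

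$$\frac{\bar a(s\pm d)}{\bar a(s)}=\frac{\bar a(\pm d)}{\bar a(0)}.$$

Since $Y_1$ and $d$ are arbitrary, $\ln\bar a(Y)-\ln\bar a(0)$ is additive. It is also measurable, because each $a_j$ is a supremum of continuous functions of β. Hence it is linear, which is Eq. (18). We have $\mu>0$ because $\bar a\to0$ as $\beta\to0$.

### II-5 Identification of the potential

For $\chi=g\cos\vartheta$, put $f=r+g$. The angular mean of $|e+\nabla\chi|^2$ is

$$w=\tfrac13\big(f'^2+2f^2/r^2\big).$$

When $g$ vanishes at large $r$, $\mathcal A=\int\sigma(1-w)\,d^3r$.

#### II-5-1 Attractive potentials

Suppose that $v$ has a negative minimum $-v_m$. Choose $R$ such that $v>-v_m/4$ for $r\ge R$. Take $g=-r$ for $r\le R$, interpolated to zero at $2R$. Then $w=0$ for $r<R$, and

$$a[\beta v]\ge c\,e^{\beta v_m/2}-C\,e^{\beta v_m/4}.$$

This contradicts Eq. (18). By (b), $v$ is therefore positive. Equation (7) then gives $\bar a=o(\beta^2)$ at large β, so $\mu<2$.

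#### II-5-2 Comparison of two positive potentials

**Lemma.** *Let $v_1,v_2$ be positive potentials, each satisfying (a) or equal to $Ar^{-\nu}$ with $\nu>3/2$. If $v_1'<0$ and $v_2>v_1$ at all large $r$, then $a[\beta v_2]>a[\beta v_1]$ for all large β.*

*Proof.* Choose $R$ so that both inequalities hold for $r\ge R$, and so that $v_1,v_2\ge v_1(R)$ on $(0,R]$. Let $f=r+g$ belong to the maximiser for $u=\beta v_1$. It solves $(r^2\sigma_1f')'=2\sigma_1f$, and in each ball it minimises the energy for its boundary value. Comparing with a linear function gives

$$r^2\sigma_1ff'=\int_0^r\sigma_1(s^2f'^2+2f^2)\,ds\le\frac{3f(r)^2}{r^2}\int_0^r\sigma_1s^2ds. \tag{19}$$

The equality shows that $f^2$ increases. Since $g$ is square integrable at infinity, $f$ and $f'$ are positive. The inequality shows that $\lambda=rf'/f$ is at most the mean of $\sigma_1$ over the ball of radius $r$, divided by $\sigma_1(r)$. Hence $\lambda\le1$ for $r\ge R$. As $\beta\to\infty$ this upper bound decreases to zero, uniformly on compact intervals beyond $R$ by Dini's theorem.

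Put $P=(f'+2f/r)/3$. The differential equation gives $P'=u'f'/3$, which is negative for $r\ge R$. Finite energy forces $P\to1$ at infinity. Since $f'\le P\le f/r\le3P/2$, we obtain for $r\ge R$

$$1\le P\le e^{u/3},\qquad w=P^2+\tfrac29(f/r)^2(1-\lambda)^2\ge1+\tfrac29(1-\lambda)^2. \tag{20}$$

As a trial function for $v_2$, keep $f$ for $r\ge R$ and continue it by $f(R)r/R$ inside. Its value of $w$ inside is $w_0=(f(R)/R)^2\le\frac94e^{2u(R)/3}$. Integrating by parts in Eq. (6), and dropping the positive term $\int_{r<R}\sigma_1w$, we find

$$a[\beta v_2]-a[\beta v_1]\ge\int_{r>R}(\sigma_1-\sigma_2)(w-1)\,d^3r-\int_{r<R}(\sigma_1+\sigma_2w_0)\,d^3r. \tag{21}$$

The last integral is at most $Ce^{-\beta v_1(R)/3}$. The first integrand is nonnegative by Eq. (20). Take a fixed shell on which $v_1<v_1(R)/4$. For large β we have there $\lambda\le\frac12$, hence $w-1\ge\frac1{18}$, and also $\sigma_1-\sigma_2\ge\frac12e^{-\beta v_1(R)/4}$. The first integral therefore dominates. ∎

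#### II-5-3 End of the proof

Let $v_0=Ar^{-\nu}$ with $\nu=3/\mu>3/2$. Rescaling $r$ shows that $a[\beta v_0]\propto(\beta A)^\mu$. We can thus choose $A$ so that $v_0$ gives the same function $\bar a(\beta)$ as $v$.

Suppose $v\ne v_0$. By (c), $v-v_0$ has a strict sign at large $r$, and both potentials decrease there. By the Lemma, all the differences $a[\beta\varepsilon_{1j}v]-a[\beta\varepsilon_{1j}v_0]$ have that same sign for large β. Their weighted sum cannot vanish, which is a contradiction. Hence $v=v_0$, so $\nu=n$, $\gamma=n/3$ and $E\propto\rho^{n/3}$.

Finally, if γ is constant on a temperature interval of an isochore, Eq. (17) holds on that whole isochore. If such densities accumulate at a positive value, analyticity gives Eq. (17) everywhere, and $v$ is again a power law. This completes the proof of Theorem 1. ∎

### II-6 Conclusion of Part II

Within the class (a)-(c), one relaxation time in one window is enough to force the scale invariance of the whole Boltzmann measure. The linear and free-volume forms of ref. [1], and the polynomial form of ref. [7], can hold only approximately.

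Because Eq. (9) is uniform in $N$, the result passes to the thermodynamic limit under one further hypothesis. Let $\tau_\infty$ be analytic on a connected domain that contains the dilute gas $\rho<\rho_*(T)$, with $\rho_*$ positive and continuous. Suppose that in the dilute gas it is a limit of τ as $N\to\infty$ at fixed composition. Sections II-4 and II-5 apply unchanged, so a scaling of $\tau_\infty$ in any window of the domain again forces $v=Ar^{-n}$. The hypothesis says that the liquid can be reached from the gas without meeting a singularity. We do not prove it.

## III - Analytical forms of τ(Γ) and E(ρ)

### III-1 High temperature limit of the scaling function

By Theorem 1, an exact function $G$ exists only for $v=Ar^{-n}$. Take one species and $\Gamma=A\rho^{n/3}/T$.

For $u=r^{-n}$, the substitution $f=u^{-1/n}\varphi(u)$ turns the radial equation into Kummer's equation,

$$u\varphi''+(1-3/n-u)\varphi'+\varphi/n=0.$$

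The solution of finite energy is proportional to Tricomi's function $U(-1/n,1-3/n,u)$. Writing $x!$ for Euler's factorial, its expansion at small $u$ gives

$$f=r+\frac{c_n}{r^2}+O(r^{1-n}),\qquad c_n=\frac{(-3/n)!\,(2/n)!}{2\,(-1/n)!\,(3/n)!}.$$

The radial equation implies $r^2\sigma'f=[\sigma(r^2f-r^3f')]'$, so $\int r^2\sigma'f\,dr=3c_n$. Also $\int r^3\sigma'dr=(-3/n)!$. Equations (8) and (9) then yield

$$\ln\frac{\tau}{\tau_0}\sim\frac{2\pi}{3}\big[3c_n-(-3/n)!\big]\,\Gamma^{3/n}\qquad(\Gamma\to0). \tag{22}$$

As $n\to\infty$ the right side tends to twice the packing fraction, the known hard-sphere value [19].

The function $G$ is analytic for all $\Gamma>0$, and it begins with the fractional power $3/n<1$. Equation (2), which has the Waterton-Mauro form [21], is also analytic but begins linearly. Two analytic functions that agree on an interval agree everywhere. Hence Eq. (2), applied to the reduced time, is exact in no window for any potential of our class. The same argument excludes a Vogel-Fulcher-Tammann law in Γ.

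### III-2 Newtonian dynamics

For Newtonian dynamics we assume more, namely that the translational relaxation function collapses, as was observed by neutron scattering in *o*-terphenyl [2]. In return we can allow much more general interactions.

Consider $N\ge2$ identical rigid molecules in a periodic box, with canonical initial conditions. Each pair of sites $(a,b)$ on different molecules interacts through a short-range $C^2$ potential. At the origin, this potential and its first two derivatives are asymptotic to those of $A_{ab}r^{-n}$, with $A_{ab}>0$ and $n>1$. To these terms we add an arbitrary $C^2$ function of the configuration, which may depend on density. It can contain tails, smooth cutoffs and many-body forces.

Let $F_s$ be the self-intermediate scattering function of the molecular centres of mass at reduced wavenumber $q$. Time is measured in units of $\rho^{-1/3}(\text{mass}/T)^{1/2}$.

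**Theorem 2.** *Suppose that in some window $F_s(t)$ is a function of $E(\rho)/T$ for every $t$ in an interval $[0,t_0]$, with $E>0$ continuous. Then $E\propto\rho^{n/3}$. For one species of atoms with a pair potential satisfying (a)-(c), such a collapse occurs if and only if $v=Ar^{-n}$.*

Both parts rest on the fourth-moment sum rule [22]:

$$F_s=1-\frac{q^2t^2}{2}+\frac{(3q^4+q^2\Omega)\,t^4}{24}+o(t^4),\qquad\Omega=\rho^{-2/3}\langle h^2\rangle=\rho^{-2/3}\beta\langle\partial_e^2U\rangle. \tag{23}$$

Here $\partial_e$ translates molecule 1 and $h=\beta\partial_eU$. The hypothesis makes Ω a function of Γ.

#### III-2-1 Molecules

For two close densities of the window,

$$\Omega(\rho,\beta)=\Omega\big(\rho',\beta E(\rho)/E(\rho')\big) \tag{24}$$

holds on an interval of β. Both sides are analytic in β, since they are ratios of Laplace transforms. Equation (24) therefore holds for all $\beta>0$.

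Let $\beta\to0$. The smooth part of $U$ contributes $O(\beta)$ to Ω. The separation of two given sites has a density equal to $V^{-1}$ times their Boltzmann factor times a bounded function. This function tends to 1 as β and the separation tend to zero, because almost surely no other pair of sites is then in contact. Rescaling the separation by $\beta^{1/n}$ and using dominated convergence gives

$$\Omega\sim\Big(1-\frac1N\Big)\rho^{1/3}\beta^{1/n}\sum_{a,b}A_{ab}^{1/n}\int|\partial_er^{-n}|^2e^{-r^{-n}}d^3r .$$

Equation (24) now requires $[E(\rho)/E(\rho')]^{1/n}=(\rho/\rho')^{1/3}$. This proves the first statement.

#### III-2-2 Atoms

Sufficiency again follows from the use of reduced coordinates. For necessity, the bounds of Section II-2 make Ω analytic in $(\rho,\beta)$. Equation (10) gives, at low density,

$$\Omega=\rho^{1/3}[I(\beta)+o(1)],\qquad I(\beta)=\frac{4\pi}{3}\Big(1-\frac1N\Big)\beta^2\int_0^\infty r^2v'^2e^{-\beta v}dr .$$

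Section II-4 applies with Ω in place of $\tau-\tau_0$ and $\rho^{1/3}$ in place of ρ, and it gives $I=c\beta^\mu$. A negative value of $v$ would make $I$ grow exponentially. Hence $v>0$, and as before $0<\mu<2$.

By uniqueness of the Laplace transform, the image of the measure $r^2v'^2dr$ under $v$ is $c'v^{1-\mu}dv$. By (c), each small value of $v$ is taken only once, on the decreasing tail. There $r^2|v'|=c'v^{1-\mu}$, which integrates to $v\propto r^{-1/\mu}$. Analyticity extends this to all $r$. ∎

## IV – Conclusion

For the models considered here, the three questions of ref. [1] can be answered when the collapse is required to be exact. A control parameter $E(\rho)/T$ exists only for inverse power law potentials. The function $E$ is then $\rho^{n/3}$, and this remains the only candidate for the translational relaxation function of rigid molecules with many-body forces. The function $\tau(\Gamma)$ begins as in Eq. (22) and cannot be Eq. (2). A measured dependence of γ on density thus implies, in these models, a departure from Eq. (1).

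The theorems do not give the size of this departure. They are compatible with excellent approximate collapses, and with Eq. (2) being a good fit. The statement about τ alone is proved for Brownian dynamics, and its thermodynamic limit relies on the hypothesis of Section II-6. Orientational relaxation, which dielectric and depolarised light-scattering experiments probe, is not covered. An explicit lower bound on the departure in the supercooled range would be the natural next step, since it would tell what accuracy an experiment needs to detect it.
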